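# Confidence spheres by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chugg, Wang and Ramdas used PAC-Bayesian theory to prove a time-uniform, dimension-free confidence bound for the mean of sub-Gaussian random vectors. We prove it, with the same hypotheses and constants, by pairing each point of a mixture integral with its mirror image and using $(a+b)/2\ge\sqrt{ab}$. The proof needs no posterior, relative entropy or variational formula, and it never evaluates the mixture. The same lemma proves their log-concave theorem with a smaller radius, and their sub-$\psi$ theorem without its super-Gaussian hypothesis.

## 1. The theorem and its known proofs

Throughout, $(X_t)_{t\ge1}$ are random vectors in $\mathbb R^d$ adapted to a filtration $(\mathcal F_t)_{t\ge0}$. We write $\mathbb E_{t-1}$ for expectation given $\mathcal F_{t-1}$ and assume $\mathbb E_{t-1}X_t=\mu$. The weights $\lambda_t>0$ are predictable, and $\alpha\in(0,1)$. Put

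$$
Y_t=X_t-\mu,\qquad S_t=\sum_{i\le t}\lambda_iY_i .
$$

Norms are Euclidean for vectors and operator norms for matrices. Dividing a bound on $\|S_t\|$ by $\sum_{i\le t}\lambda_i$ gives the radius of a confidence sphere for $\mu$ around the weighted sample mean. This is the form used in [CWR].

The main theorem of [CWR] is the following.

**Theorem 1** ([CWR, Theorem 2.2]). *Let $\Sigma_t$ be positive semidefinite and $\mathcal F_t$-measurable, and suppose that for all $t\ge1$ and $\theta\in\mathbb R^d$,*

$$
\mathbb E_{t-1}\exp\Big(\langle\theta,Y_t\rangle-\tfrac12\theta^\top\Sigma_t\theta\Big)\le1. \tag{1}
$$

*Fix $\beta>0$. With probability at least $1-\alpha$, for all $t\ge1$,*

$$
\|S_t\|\le\sum_{i\le t}\frac{\lambda_i^2}{2}\Big(\|\Sigma_i\|+\frac{\operatorname{Tr}\Sigma_i}{\beta}\Big)+\frac\beta2+\log\frac1\alpha .
$$

The matrices $\Sigma_t$ need only be adapted, so $\Sigma_t$ may depend on $X_t$.

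Conditional hypotheses such as (1) are read under a regular conditional law, for all parameter values at once, so that predictable values may be substituted. Assuming them for each value separately is equivalent, by Fatou's lemma along a countable dense set of parameters.

### Previous proofs

There are two known routes to Theorem 1. Both begin by averaging exponential supermartingales and applying Ville's inequality, which is Robbins' method of mixtures [R].

*The variational route* is the proof in [CWR], following Catoni and Giulini [CG]; see also [Zh]. The Donsker–Varadhan formula turns the mixture into a time-uniform PAC-Bayes inequality [CWR0]. One then chooses a family of posteriors, computes their Kullback–Leibler divergences from the prior, and integrates the log-supermartingale against them.

*The self-normalized route* evaluates the Gaussian mixture exactly. With $V_t=\sum_{i\le t}\lambda_i^2\Sigma_i$, it gives

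$$
S_t^\top(V_t+\beta I)^{-1}S_t\le\log\det(I+V_t/\beta)+2\log(1/\alpha).
$$

See [dKL, APS], and [CR] for adapted $V_t$. Theorem 1 then follows from $\log\det(I+A)\le\operatorname{Tr}A$ and $s^\top A^{-1}s\ge2\langle u,s\rangle-u^\top Au$. This deduction is not made in [CWR], but it is routine, and I count it as a known proof.

For a fixed time and a nonrandom variance proxy, Hsu, Kakade and Zhang [HKZ] obtain a slightly sharper bound by Gaussian integration. Liu, Power and Chen [LPC] treat the isotropic fixed-time case by spherical averaging and a Bessel-function estimate.

### What is new

We keep the common first step and replace the rest of either route by a reflection. This proves Theorem 1 in Section 2. In Section 3 it also proves the other two principal light-tailed theorems of [CWR], in stronger forms:

- The log-concave radius is never larger than theirs, and is at most half of theirs when $\alpha\le2/e$.
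- The sub-$\psi$ bound holds without assuming that $\psi(\lambda)/\lambda^2$ is nondecreasing.

Pairing $z$ with $-z$ is an old device. I take it from the standard proof of the Gaussian shift inequality $\gamma(u+B)\ge e^{-\|u\|^2/2}\gamma(B)$ for symmetric sets $B$; see [B] and [LT, §3.3]. I have not seen it used in place of the variational argument for these theorems.

Beyond textbook measure theory, we quote only **Ville's inequality** [V]: a nonnegative supermartingale $(W_t)_{t\ge0}$ with $W_0\le1$ satisfies $\mathbb P(\sup_tW_t>1/\alpha)\le\alpha$.

## 2. The proof

**Reflection lemma.** *Let $p\ge0$ be a nonrandom Borel function on $\mathbb R^d$ with $\int p\le1$. Let $M_t(\theta)\ge0$ be adapted and continuous in $\theta$, with $M_0(\theta)=1$. Suppose $(M_t(\theta))_{t\ge0}$ is a supermartingale whenever $p(\theta)>0$. Put $F_t=pM_t$. With probability at least $1-\alpha$, for all $t$ and all $u\in\mathbb R^d$,*

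$$
\int\sqrt{F_t(u+z)\,F_t(u-z)}\;dz\le\frac1\alpha. \tag{2}
$$

*Proof.* By Tonelli's theorem, $W_t=\int F_t$ is a nonnegative supermartingale with $W_0\le1$. For every $u$, the left side of (2) is at most

$$
\int\frac{F_t(u+z)+F_t(u-z)}2\,dz=W_t .
$$

Apply Ville's inequality. ∎

**Proof of Theorem 1.** Let $V_t=\sum_{i\le t}\lambda_i^2\Sigma_i$. By (1) applied to $\lambda_t\theta$,

$$
M_t(\theta)=\exp\Big(\langle\theta,S_t\rangle-\tfrac12\theta^\top V_t\theta\Big)
$$

is a supermartingale for every $\theta$. Take $p=\varphi_\beta$, the density of $N(0,I/\beta)$, which is proportional to $e^{-\beta\|\theta\|^2/2}$. The terms linear in $z$ cancel in $F_t(u+z)F_t(u-z)$, leaving

$$
\sqrt{F_t(u+z)F_t(u-z)}=M_t(u)\,e^{-\beta\|u\|^2/2}\cdot e^{-z^\top V_tz/2}\varphi_\beta(z).
$$

By Jensen's inequality, $\int e^{-z^\top V_tz/2}\varphi_\beta(z)\,dz\ge e^{-\operatorname{Tr}V_t/(2\beta)}$. So (2) gives, for all $t$ and $u$,

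$$
\langle u,S_t\rangle\le\frac{u^\top V_tu}2+\frac{\operatorname{Tr}V_t}{2\beta}+\frac{\beta\|u\|^2}2+\log\frac1\alpha .
$$

Choose a unit vector $u$ with $\langle u,S_t\rangle=\|S_t\|$, and use $u^\top V_tu\le\sum_{i\le t}\lambda_i^2\|\Sigma_i\|$. ∎

Every step after Ville's inequality holds path by path. This is why $u$ may depend on the data and $V_t$ need not be predictable.

## 3. The log-concave and sub-$\psi$ theorems

In these two theorems, $M_t(\theta)$ is a supermartingale only for $\theta$ in a restricted set. The difficulty of evaluating a mixture over such a set is a stated reason for using PAC-Bayes [Zi]. The reflection lemma applies unchanged.

In both cases we will have $M_t(\theta)=\exp(\langle\theta,S_t\rangle-A_t)$ for a scalar process $A_t$. Then (2) reads

$$
\langle u,S_t\rangle\le A_t+\log\frac1{\alpha\,\omega(u)},
\qquad
\omega(u)=\int\sqrt{p(u+z)\,p(u-z)}\;dz. \tag{3}
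$$

It remains to bound from below $\omega(u)$, the overlap of $p$ with its reflection in the point $u$.

### Log-concave vectors

Let $\Sigma$ be a nonrandom positive semidefinite matrix and let $C>0$. Put

$$
N(\theta)=C\sqrt{\theta^\top\Sigma\theta},\qquad
h(x)=\sqrt{x\operatorname{Tr}\Sigma}+x\sqrt{\|\Sigma\|},\qquad
\ell=\log(2/\alpha).
$$

The hypothesis of [CWR, Theorem 2.8], which covers log-concave laws, is that $\langle\theta,Y_t\rangle$ has conditional 1-Orlicz norm at most $N(\theta)$. Equivalently,

$$
\mathbb E_{t-1}e^{|\langle\theta,Y_t\rangle|}\le2\quad\text{whenever }N(\theta)\le1. \tag{4}
$$

**Theorem 2.** *Assume (4) and $\lambda_t\le1$ for all $t$. With probability at least $1-\alpha$, for all $t\ge1$,*

$$
\|S_t\|\le C\,\frac{h(\ell)}{\ell}\sum_{i\le t}\lambda_i^2+2C\,h(\ell).
$$

The bound in [CWR] is $2Ch(1)\sum_{i\le t}\lambda_i^2+4Ch(\ell)$. Since $\ell>1/4$, we always have $h(\ell)/\ell\le2h(1)$, so Theorem 2 implies it. If $\alpha\le2/e$, then $\ell\ge1$ and $h(\ell)/\ell\le h(1)$, so our bound is at most half of theirs.

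*Proof.* If $\Sigma=0$, then (4) forces $Y_t=0$, so assume $\Sigma\ne0$. Comparing power series gives

$$
e^{\lambda y}\le1+\lambda y+\lambda^2(e^{|y|}-1)\qquad(0\le\lambda\le1,\ y\in\mathbb R).
$$

Hence $\mathbb E_{t-1}e^{\lambda_t\langle\theta,Y_t\rangle}\le1+\lambda_t^2\le e^{\lambda_t^2}$ when $N(\theta)\le1$. So (3) applies with $A_t=\sum_{i\le t}\lambda_i^2$ and $p=\varphi_\beta\mathbf 1_{\{N\le1\}}$. Set

$$
a=C\sqrt{\|\Sigma\|},\qquad b=C\sqrt{\operatorname{Tr}\Sigma/\ell},\qquad r=\frac1{a+b},\qquad\beta=\frac{2\ell}{r^2}.
$$

Let $\|u\|=r$ and let $Z$ have density $\varphi_\beta$. If $N(z)\le rb$, then $N(u\pm z)\le ra+rb=1$. Also $\mathbb E\,N(Z)^2=C^2\operatorname{Tr}\Sigma/\beta=(rb)^2/2$. Markov's inequality therefore gives

$$
\omega(u)\ge e^{-\beta r^2/2}\,\mathbb P\big(N(Z)\le rb\big)\ge\tfrac12e^{-\ell}.
$$

Taking $u$ in the direction of $S_t$ in (3) yields $r\|S_t\|\le A_t+2\ell$. Finally, $1/r=Ch(\ell)/\ell$. ∎

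The Markov step and the choice of scale follow Zhivotovskiy [Zh], as in [CWR]. The factor of two comes from the scalar power-series bound. The matrix $\Sigma$ need not be invertible.

### Sub-$\psi$ vectors

**Theorem 3.** *Let $\psi:[0,\lambda_{\max})\to[0,\infty)$ be Borel, and let $\Sigma_t$ be positive semidefinite and $\mathcal F_t$-measurable. Suppose that for all $t\ge1$, all unit vectors $v$ and all $\lambda\in[0,\lambda_{\max})$,*

$$
\mathbb E_{t-1}\exp\big(\lambda\langle v,Y_t\rangle-\psi(\lambda)\,v^\top\Sigma_tv\big)\le1 .
$$

*Let $\lambda_t<\lambda_{\max}$ and fix $\varepsilon\in(0,1)$. With probability at least $1-\alpha$, for all $t\ge1$,*

$$
(1-\varepsilon)\|S_t\|\le\sum_{i\le t}\psi(\lambda_i)\|\Sigma_i\|+d\log\frac1\varepsilon+\log\frac1\alpha .
$$

This is [CWR, Theorem 2.12] without the super-Gaussian hypothesis. Requiring $\psi\ge0$ loses nothing. By $e^x\ge1+x$, a negative value of $\psi$ would force every $\Sigma_t$ to vanish, and then $\psi$ could be replaced by $0$.

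*Proof.* The function

$$
\theta\mapsto\mathbb E_{t-1}\exp\big(\lambda_t\langle\theta,Y_t\rangle-\psi(\lambda_t)\|\Sigma_t\|\big)
$$

is convex and is at most $1$ on the unit sphere. It is therefore at most $1$ on the unit ball. So (3) applies with $A_t=\sum_{i\le t}\psi(\lambda_i)\|\Sigma_i\|$ and $p$ the uniform density on the unit ball.

If $\|u\|=1-\varepsilon$ and $\|z\|\le\varepsilon$, both points $u\pm z$ lie in the ball. Hence $\omega(u)\ge\varepsilon^d$. Take $u$ in the direction of $S_t$. ∎

## 4. Comparison

All three proofs of Theorem 1 start with a mixture and Ville's inequality. They differ in what they need afterwards.

| Proof | Further objects | Further steps |
|---|---|---|
| Variational | A family of posteriors; relative entropy | Donsker–Varadhan inequality; Gaussian divergence formula; posterior mean of a quadratic |
| Self-normalized | A matrix inverse; a determinant | Completing the square; multivariate Gaussian integral; two matrix inequalities to remove the inverse and the determinant |
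| Reflection | None | $\sqrt{ab}\le(a+b)/2$; Jensen's inequality with $\mathbb E\,Z^\top VZ=\operatorname{Tr}V/\beta$ |

The earlier proofs of Theorem 1 are short once their tools are granted, and the gain there is that those tools are no longer needed. For Theorem 2 the calculation also shrinks substantially. The truncated Gaussian posteriors, their divergences and the change of variables by $\Sigma^{-1/2}$ all disappear.

The following observation, which the proofs do not use, explains why no constant is lost. Let $p$ be a prior density, and let $\rho$ be a posterior with density $q(\,\cdot-u)$, where $q$ is even. When the integrals converge absolutely, symmetry and Jensen's inequality give

$$
\int\log M_t\,d\rho-D_{\mathrm{KL}}(\rho\,\|\,p)
=\int q(z)\log\frac{\sqrt{F_t(u+z)F_t(u-z)}}{q(z)}\,dz
\le\log\int\sqrt{F_t(u+z)F_t(u-z)}\,dz .
$$

Thus (2) is at least as strong as the PAC-Bayes inequality for every centrally symmetric posterior. The Gaussian, truncated Gaussian and uniform posteriors used in [CWR] for these three theorems are all of this kind.

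The iterated-logarithm and fixed-time bounds in Sections 2.1–2.3 of [CWR] are derived there from these three theorems, by choosing parameters and taking union bounds. The time-varying and heavy-tailed results of that paper are not treated here.

## References

- **[APS]** Y. Abbasi-Yadkori, D. Pál and C. Szepesvári. Improved algorithms for linear stochastic bandits. *NeurIPS*, 2011.
- **[B]** C. Borell. A note on Gauss measures which agree on small balls. *Ann. Inst. H. Poincaré B* 13, 1977.
- **[CG]** O. Catoni and I. Giulini. Dimension-free PAC-Bayesian bounds for the estimation of the mean of a random vector. arXiv:1802.04308.
- **[CR]** B. Chugg and A. Ramdas. A variational approach to dimension-free self-normalized concentration. arXiv:2508.06483.
- **[CWR]** B. Chugg, H. Wang and A. Ramdas. Time-uniform confidence spheres for means of random vectors. *Trans. Mach. Learn. Res.*, 2025. arXiv:2311.08168; numbering follows the May 2025 version.
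- **[CWR0]** B. Chugg, H. Wang and A. Ramdas. A unified recipe for deriving (time-uniform) PAC-Bayes bounds. *J. Mach. Learn. Res.* 24, 2023.
- **[dKL]** V. H. de la Peña, M. J. Klass and T. L. Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* 32, 2004.
- **[HKZ]** D. Hsu, S. M. Kakade and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* 17, 2012.
- **[LPC]** Z. Liu, S. Power and Y. Chen. A new proof of sub-Gaussian norm concentration inequality. arXiv:2503.14347.
- **[LT]** M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
- **[R]** H. Robbins. Statistical methods related to the law of the iterated logarithm. *Ann. Math. Statist.* 41, 1970.
- **[V]** J. Ville. *Étude critique de la notion de collectif*. Gauthier-Villars, 1939.
- **[Zh]** N. Zhivotovskiy. Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle. *Electron. J. Probab.* 29, 2024.
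- **[Zi]** I. Ziemann. A vector Bernstein inequality for self-normalized martingales. arXiv:2412.20949.
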